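# The limits of blind interference alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the degrees of freedom (DoF) of the multi-antenna broadcast channel collapse to one when the channels are fixed and the transmitter knows only that they are drawn from a continuum. This holds even if one user's channel is known exactly. For the canonical real two-user channel, the sum capacity is $\frac12\log P+\log\log P+O(1)$. We also determine exactly which periodic coherence patterns admit a blind alignment gain, find the two-user DoF region for arbitrary patterns of long blocks, and show that unequal Doppler spreads give no gain. The converses rest on a sharp entropy inequality of Kakeya type whose constant does not depend on the dimension.

## 1. Problem and results

### Model

A transmitter with $M\ge2$ antennas sends independent messages $W_k$ to $K$ receivers over
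$$Y_k(s)=h_k(s)\cdot x(s)+Z_k(s),\qquad x(s),h_k(s)\in\mathbb F^M,\quad \mathbb F\in\{\mathbb R,\mathbb C\}.$$
The noise is standard Gaussian and the average power is at most $P\ge16$. Receivers know all channels. Error probabilities are averaged over the channels, and the code length $n$ tends to infinity before $P$ does. Logarithms are natural. One DoF is the rate $L=\frac12\log P$ for $\mathbb R$ and $L=\log P$ for $\mathbb C$.

A user's *coherence pattern* is a partition of the time slots into *blocks* on which its channel is constant. A fixed channel has a single infinite block. The states of all blocks are independent and *admissible*: their densities and second moments are bounded by a common constant. The transmitter knows the patterns and the laws. A block is *known* if the transmitter also knows its state.

### Previous results

Jafar [1] showed that staggered blocks give $3/2$ DoF when one of two users' channels is known, and $4/3$ when neither is. He contrasted this with the conjecture, going back to [2,3], that the DoF collapse to $1$ for fixed channels and for continually varying ones. He also posed the problem of arbitrary temporal correlation. To my knowledge, the best results are the following.

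* **Continually varying channels.** Davoodi and Jafar [6] proved the collapse when the whole channel sequence has a bounded joint density. This excludes every coherence time above one. The restriction is substantive: other bounds proved by their method are false at coherence time two [7].
* **Fixed channels.** Unless the users are statistically equivalent, the outer bounds remain $3/2$ and $4/3$ [3]. For real channels these are attained with any finite number of generic states [4,5]. The conjecture for a continuum of states has remained open.
* **Other patterns.** The value $4/3$ is attained for special patterns [1,8]. It is also the known outer bound for general unequal or offset coherence intervals [9].

### New results

Write $\lfloor\cdot\rfloor$ for rounding down each real coordinate. Integrals over $\mathbb F$ are Lebesgue integrals.

**Theorem 1 (dimension-free Kakeya inequality).** There is an absolute constant $C$ with the following property. Let $A,B\in\mathbb F^n$ and $U$ have any joint law with $\mathbb E|A|^2+\mathbb E|B|^2\le nP$, where $P\ge0$. Put
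$$\Gamma(g)=\tfrac1n\big[H(\lfloor B\rfloor\mid U)-H(\lfloor A+gB\rfloor\mid U)\big],\qquad g\in\mathbb F .$$
Then
$$\int_{|g|\le1}e^{\Gamma(g)}\,dg\le C\log(2+P).$$

**Theorem 2 (fixed channel).** Consider the real channel $Y_1=x_2+Z_1$, $Y_2=x_1+gx_2+Z_2$. Here $g$ is fixed for all time, unknown to the transmitter, and uniform on a set $\mathcal S\subset[0,1]$ of measure $|\mathcal S|>0$. With an absolute constant $C$,
$$\tfrac12\log P+\log\log P-C\ \le\ C_{\rm sum}\ \le\ \tfrac12\log P+\log\log P+\log\tfrac1{|\mathcal S|}+C .$$

In particular, the logarithm in Theorem 1 is optimal.

**Theorem 3 (collapse).** Suppose that the pattern of user $k+1$ refines or equals that of user $k$, for every $k$. Blocks may be finite or infinite. Suppose that only user 1 may have known blocks. Then
$$R_1+\dots+R_K\le L+(K-1)\log\log P+O(1).$$

Transmitter cooperation cannot hurt, so this also bounds X and interference networks. The fixed-channel versions of Problems 1, 2, 3 and 5 in [1] therefore all have exactly one DoF. The converse covers compound channels as well. A code that works for every state in a set of positive measure works on average over a bounded subset.

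**Theorem 4 (Doppler fading).** Let $\mathbb F=\mathbb C$ and $K=2$. Replace block fading by independent stationary processes $h_1,h_2$ of finite variance, both unknown to the transmitter. Suppose that:

* the entries of $h_2$ are independent circular Gaussian processes whose spectral densities are bounded below by a positive constant on an open set $O$;
* the spectrum of $h_1$ lies in a compact subset of $O$.

Then $R_1+R_2\le L+O(\log\log P)$.

This includes two Clarke–Jakes users with different Doppler spreads.

Now take two users with arbitrary patterns of finite blocks. Let the patterns, the laws and the known/unknown labels have period $N$. A *cell* is a nonempty intersection of a block of user 1 with a block of user 2. There are three kinds of *move* for user $k$.

| Move | Cells used at receiver $k$ | Cells used at the other receiver |
|---|---|---|
| Plain | any one cell | any one cell |
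| Alignment in an unknown block $b$ of the other user | $j$ distinct cells of $b$, $2\le j\le M$ | one cell of $b$ |
| Zero forcing in a known block $b$ of the other user | one cell of $b$ | none |

A move delivers one symbol for each cell it uses at receiver $k$. Cells and moves are counted modulo the period.

A *schedule* gives the moves nonnegative weights such that, at each receiver, the moves using a cell $c$ have total weight at most $|c|$. Let $Nd_k$ be the weighted number of symbols delivered to user $k$. For $\mu_1,\mu_2\ge0$, let $D(\mu)$ be the maximum of $\mu_1d_1+\mu_2d_2$ over schedules, and $D_{\mathbb Z}(\mu)$ the maximum over integer schedules.

**Theorem 5 (arbitrary patterns).**
$$(D_{\mathbb Z}(\mu)-o(1))L\ \le\ \sup(\mu_1R_1+\mu_2R_2)\ \le\ D(\mu)L+O(\log\log P).$$
Moreover $D-D_{\mathbb Z}\le2M\max(\mu_1,\mu_2)/\bar T$, where $\bar T$ is the mean cell size. For each pair of patterns there is an integer $q_0$ such that, if every slot is replaced by $q$ slots and $q_0\mid q$, the two DoF bounds coincide for all $\mu$.

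For short blocks, I do not close the rounding gap in general. The following statements are exact for all block lengths.

**Corollary 6.** Suppose that no block is known.

1. For $K$ users with periodic patterns and laws and finite blocks, the sum DoF exceed $1$ if and only if there are two users neither of whose patterns refines the other.
2. Suppose two users have blocks that are intervals of lengths $T_1$ and $T_2\ge\frac32T_1$, with any offset. Then the sum DoF equal $1+\Delta/T_2$, where $\Delta$ is the mean distance from a block boundary of user 2 to the nearest block boundary of user 1.

### Method and credit

The lines $g\mapsto A+gB$ form a Kakeya configuration. For $n=1$, Theorem 1 is essentially Córdoba's planar estimate [10]. For fixed $n$, it is a form of the Kakeya conjecture in $\mathbb R^{n+1}$. Wang and Zahl [11] proved that conjecture in $\mathbb R^3$, and it follows in every dimension from OpenAI's recent local smoothing manuscript [12]. A fixed channel requires $n\to\infty$ at fixed $P$, so estimates with unspecified dimensional constants do not suffice.

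The idea of using the determinant equation for the quaternionic Hessian is due to [12]. I know that proof only from the summary in [13]. Section 2 may overlap with it, and I claim no priority for that section or for fixed $n$. No result of [10–13] is used below. Beyond textbook facts, the only external input is an existence theorem of Alesker [14].

## 2. A superharmonic energy

Write $q=(y,w)\in\mathbb C^n\times\mathbb C^n$. Define two columns of $2n$ differential operators, and a $2n\times2n$ matrix, by
$$\nabla_0=\begin{pmatrix}\partial_y\\-\bar\partial_w\end{pmatrix},\qquad \nabla_1=\begin{pmatrix}\partial_w\\ \bar\partial_y\end{pmatrix},\qquad \mathsf Q(u)=\big(\nabla_0\bar\nabla_0^{T}+\nabla_1\bar\nabla_1^{T}\big)u .$$
For real $u$, the following facts are immediate.

* **(Q1)** $\mathsf Q(u)$ is Hermitian and $\mathsf Q(|q|^2)=2I$. If the real Hessian of $u$ is positive semidefinite and nonzero, so is $\mathsf Q(u)$. Hence $\mathsf Q(u)\le\mathsf Q(u')$ at an interior maximum of $u-u'$.
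* **(Q2)** For $v\in\mathbb C^n$ and $\hat v=(v,0)\in\mathbb C^{2n}$,
$$\hat v^T\mathsf Q(u)\bar{\hat v}=\sum_{\alpha=0,1}\partial_{z_\alpha}\bar\partial_{z_\alpha}u(y+z_0v,w+z_1v)\Big|_{z=0}.$$
* **(Q3)** If $u$ depends only on $w$, then $\mathsf Q(u)$ is block diagonal. Its blocks are the complex Hessian of $u$ and its conjugate.

In the quaternionic coordinates $\bar y+\bar w\mathbf j$, the matrix $4\mathsf Q(u)$ is the complex representation of the quaternionic Hessian. When it is positive, its determinant is the square of the Moore determinant. Alesker's theorem therefore reads as follows.

**Existence theorem** ([14]; see also [15]). Let $\mathbb B$ be a Euclidean ball and let $\rho\in C^\infty(\bar{\mathbb B})$ be strictly positive. There is a unique real $\Psi\in C^\infty(\bar{\mathbb B})$ with
$$\mathsf Q(\Psi)>0,\qquad \det\mathsf Q(\Psi)^{1/2}=\rho,\qquad \Psi|_{\partial\mathbb B}=0. \tag{1}$$

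By (Q1), $\Psi\le0$. Put $\mathsf N=\rho\,\mathsf Q(\Psi)^{-1}$. The linearization of (1) is
$$\mathcal Lu=\tfrac12\operatorname{tr}(\mathsf N\,\mathsf Q(u)).$$
This operator is elliptic, has real coefficients, and satisfies $\mathcal L\Psi=n\rho$.

**Lemma 1.** For smooth complex functions $u,v$ vanishing on $\partial\mathbb B$,
$$\int_{\mathbb B}(\nabla_\beta v)^*\,\mathsf N\,\nabla_\alpha u=-\delta_{\alpha\beta}\int_{\mathbb B}\bar v\,\mathcal Lu .$$
In particular, $-\mathcal L$ is symmetric and nonnegative on such functions.

*Proof.* Let $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. Then $\bar\nabla_0=J\nabla_1$ and $\bar\nabla_1=-J\nabla_0$. Hence $\mathsf Q(\Psi)=\Omega J^T$, where
$$\Omega=(\nabla_0\nabla_1^T-\nabla_1\nabla_0^T)\Psi$$
is skew-symmetric. Thus $\rho^2=\det\Omega$ and $\mathsf N=\rho J\Omega^{-1}$.

Fix $\alpha$. Write $D_a$ for the entries of $\nabla_\alpha$ and $\Omega^{ab}$ for those of $\Omega^{-1}$, and sum over repeated Latin indices. A $3\times3$ determinant with a repeated column vanishes, so
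$$D_c\Omega_{ab}+D_a\Omega_{bc}+D_b\Omega_{ca}=0 .$$
Contract with $\Omega^{ca}$. The first two terms become equal, and the third becomes $-2D_b\log\rho$. Hence $\Omega^{ca}D_c\Omega_{ab}=D_b\log\rho$, and
$$D_c(\rho\,\Omega^{cd})=(D_c\rho)\Omega^{cd}-\rho\,\Omega^{ca}(D_c\Omega_{ab})\Omega^{bd}=0 .$$
Therefore $D_a\mathsf N_{ba}=0$. Since $\mathsf N$ is Hermitian, also $\bar D_b\mathsf N_{ba}=0$.

Integration by parts now turns the left side of the lemma into $-\int\bar v\,\mathcal L_{\beta\alpha}u$, where $\mathcal L_{\beta\alpha}=\mathsf N_{ba}(\bar\nabla_\beta)_b(\nabla_\alpha)_a$. Explicitly,
$$\mathcal L_{0\alpha}=\rho\,\Omega^{da}(\nabla_1)_d(\nabla_\alpha)_a,\qquad \mathcal L_{1\alpha}=-\rho\,\Omega^{da}(\nabla_0)_d(\nabla_\alpha)_a .$$
Skew-symmetry gives $\mathcal L_{01}=\mathcal L_{10}=0$ and $\mathcal L_{00}=\mathcal L_{11}$. Finally, $\mathcal L_{00}+\mathcal L_{11}=2\mathcal L$ by definition. ∎

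Let $X,V$ be bounded random vectors in $\mathbb C^n$. Let $\varphi\ge0$ be smooth with compact support, and let $\varepsilon>0$. For $z=(z_0,z_1)\in\mathbb C^2$ put
$$\varphi_z(q)=\varphi\big(q-(X+z_0V,\ z_1V)\big),\qquad \rho_z=\varepsilon+\mathbb E\varphi_z .$$
Let $\Psi_z$ solve (1) for $\rho_z$, and define
$$\mathcal E(z)=-\int_{\mathbb B}\Psi_z\rho_z\ \ge0 .$$

**Lemma 2.** The function $\mathcal E$ is superharmonic on any open subset of $\mathbb C^2=\mathbb R^4$ on which every $\varphi_z$ is supported inside $\mathbb B$.

*Proof.* The Dirichlet problem for $\mathcal L$ is uniquely solvable in Hölder spaces. By the implicit function theorem, $\Psi_z$ depends smoothly on $z$. Write $\partial_\alpha=\partial/\partial z_\alpha$ and $u_\alpha=\partial_\alpha\Psi$. Then $u_\alpha$ vanishes on $\partial\mathbb B$, and
$$\mathcal Lu_\alpha=\partial_\alpha\rho=-\mathbb E\,\hat V^T\nabla_\alpha\varphi_z .$$
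By symmetry, $n\int u_\alpha\rho=\int u_\alpha\mathcal L\Psi=\int\Psi\,\partial_\alpha\rho$. Hence $\partial_\alpha\mathcal E=-(1+\frac1n)\int\Psi\,\partial_\alpha\rho$. Differentiating again gives
$$\sum_\alpha\bar\partial_\alpha\partial_\alpha\mathcal E=(1+\tfrac1n)(I_1-I_2),$$
where
$$I_1=-\sum_\alpha\int\bar u_\alpha\mathcal Lu_\alpha\ge0,\qquad I_2=\sum_\alpha\int\Psi\,\bar\partial_\alpha\partial_\alpha\rho .$$
Put $\xi=\nabla_0\bar u_0+\nabla_1\bar u_1$. Integration by parts gives
$$I_1=-\mathbb E\int\varphi_z\,\hat V^T\xi,\qquad I_2=\mathbb E\int\varphi_z\,\hat V^T\mathsf Q(\Psi)\bar{\hat V}.$$
Apply Cauchy–Schwarz with the positive matrix $\mathsf Q(\Psi)$, and use $\mathbb E\varphi_z\le\rho$:
$$I_1^2\le I_2\int\rho\,\xi^*\mathsf Q(\Psi)^{-1}\xi=I_2\int\xi^*\mathsf N\xi=I_2I_1 .$$
The last equality is Lemma 1, by which the cross terms vanish. Thus $I_1\le I_2$. ∎

## 3. Proof of Theorem 1

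All constants in this section are absolute.

**Proposition.** Let $X,V\in\mathbb C^n$ be random, with $|X|,|V|\le R$ and $R\ge16$. Let $(X',V')$ be an independent copy, and put
$$p_t=\Pr\big(|X'+tV'-X-tV|\le1\ \big|\ X,V\big),\qquad p_*=\sup_y\Pr(|X-y|\le9).$$
Then
$$\int_{|t|\le1}\mathbb E\,p_t^{1/n}\,dt\le C(\log R)\,p_*^{1/n}.$$

*Proof.* Put $\sigma=1/R$. Take a smooth $\theta:\mathbb C^n\to[0,1]$ equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$. Use Section 2 with $\mathbb B=\{|q|<6R\}$ and
$$\varphi(y,w)=\big[\theta(y)+9^{-n}\theta(y/3)\big]\theta(w/\sigma).$$
Let $m=\int\varphi$. Each of the two summands has mass $m/2$. Lemma 2 applies on a neighbourhood of $\{|z|\le4\}$.

*Step 1: upper bound at $z=0$.* We have $\rho_0\le\varepsilon+2p_*\mathbf 1_{|w|\le3\sigma}$. Put
$$\chi_-=36\sigma^2(2p_*)^{1/n}\log\frac{9\sigma^2+|w|^2}{9\sigma^2+36R^2}+\varepsilon^{1/n}(|q|^2-36R^2).$$
The complex Hessian of $\log(9\sigma^2+|w|^2)$ is positive, and is at least $I/(36\sigma^2)$ for $|w|\le3\sigma$. By (Q3), $\mathsf Q(\chi_-)>0$ and $\det\mathsf Q(\chi_-)^{1/2}>\rho_0$.

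By (Q1), $\chi_--\Psi_0$ has no interior maximum. It is nonpositive on the boundary, so $\Psi_0\ge\chi_-$. Therefore
$$\limsup_{\varepsilon\to0}\mathcal E(0)\le Cm\sigma^2(\log R)\,p_*^{1/n}. \tag{2}$$

*Step 2: lower bound near the plane $z_1=0$.* Let $|z_0|\le1$ and $|z_1|\le R^{-2}$, so that $|z_1V|\le\sigma$. Fix a realization of $(X,V)$, and put $y_0=X+z_0V$ and $p=p_{z_0}$. The second summand of $\varphi$ gives
$$\rho_z>9^{-n}p\quad\text{on }\{|y-y_0|\le5,\ |w|\le\sigma\}. \tag{3}$$
Fix a smooth nondecreasing function $r_1$ with $r_1=\frac12$ near $0$ and $r_1(u)=u$ for $u\ge1$. Put $r=\sigma r_1(|w|/\sigma)$. On $\mathcal D=\{|y-y_0|\le5,\ |w|\le1\}$ define
$$\chi_+=(25-|y-y_0|^2)\log r+4(1-r).$$
This function has three properties.

* It is nonnegative on $\partial\mathcal D$.
* For $|w|\ge\sigma$, (Q2) with $v=w/|w|$ gives the value $\log(1/r)-1/r<0$. So $\mathsf Q(\chi_+)$ is not positive definite there.
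* For $|w|<\sigma$, its real Hessian has operator norm at most $C_1\sigma^{-2}$, so $\mathsf Q(\chi_+)\le C_1\sigma^{-2}I$. The constant is absolute because the Hessian of a radial function $f(|w|)$ has eigenvalues $f''$ and $f'/|w|$.

Let $\kappa=\sigma^2p^{1/n}/(9C_1)$. At an interior maximum of $\Psi_z-\kappa\chi_+$ we would have $0<\mathsf Q(\Psi_z)\le\kappa\mathsf Q(\chi_+)$. This forces $|w|<\sigma$ and $\rho_z\le9^{-n}p$, contradicting (3). Hence $\Psi_z\le\kappa\chi_+$ on $\mathcal D$.

The first summand of $\varphi_z$ is supported where $|y-y_0|\le3$ and $|w|\le4\sigma$. There $\chi_+\le16\log(4\sigma)+4\le-\log R$. Integrating against this summand and averaging over $(X,V)$ gives
$$\mathcal E(z)\ge c\,m\sigma^2(\log R)\,\mathbb E\,p_{z_0}^{1/n}. \tag{4}$$

*Step 3: comparison.* Let $\nu$ be the uniform probability measure on $\{|z_0|\le1,\ |z_1|\le R^{-2}\}$. For any $\zeta\in\mathbb C^2$, the average of $|z-\zeta|^{-2}$ over $z_0$ is at most $\log(1+|z_1-\zeta_1|^{-2})$. Averaging over $z_1$ gives $\int|z-\zeta|^{-2}d\nu(z)\le C\log R$.

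Let $\mathcal G$ be the Green function of the ball $\{|z|<4\}\subset\mathbb R^4$. It follows that
$$\int\mathcal G(z,\zeta)\,d\nu(z)\le C(\log R)\,\mathcal G(0,\zeta).$$
For $|\zeta|\le2$ this holds because $\mathcal G(0,\zeta)$ is bounded below. For $2\le|\zeta|<4$ it then holds by the maximum principle.

By Lemma 2, $\mathcal E$ is the sum of a nonnegative harmonic function and the Green potential of a nonnegative measure. Apply Harnack's inequality to the first and the last display to the second. This gives
$$\int\mathcal E\,d\nu\le C(\log R)\,\mathcal E(0).$$
Combine this with (2) and (4), and let $\varepsilon\to0$. ∎

**Passing to entropy.** Suppose that $X,V\in\mathbb C^n$ satisfy $\mathbb E|X|^2+\mathbb E|V|^2\le nP$. We claim that
$$\int_{|t|\le1}\exp\frac{H(\lfloor X\rfloor)-H(\lfloor X+tV\rfloor)}n\,dt\le C\log(2+P). \tag{5}$$

Take $k$ independent copies $(X^k,V^k)$ and fix $\eta>0$. Let $E_k$ be the event that $|X^k|^2+|V^k|^2\le2nk(1+P)$ and that the value of $\lfloor X^k\rfloor$ has probability at most $e^{-k(H(\lfloor X\rfloor)-\eta)}$. By the law of large numbers, $\pi_k=\Pr(E_k)\to1$.

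Condition on $E_k$, divide the vectors by $\sqrt{2nk}$, and apply the Proposition in dimension $nk$ with $R=16+\sqrt{1+P}$. The rounding cubes now have diameter $1$. By comparing volumes, a ball of radius $9$ meets at most $(200\pi e)^{nk}$ of them. Thus
$$p_*\le(200\pi e)^{nk}\pi_k^{-1}e^{-k(H(\lfloor X\rfloor)-\eta)}.$$
Also, $p_t$ is at least the probability of the cube containing $X^k+tV^k$. Jensen's inequality gives
$$\mathbb E\,p_t^{1/(nk)}\ge\exp\Big(-\frac{H(\lfloor X^k+tV^k\rfloor\mid E_k)}{nk}\Big)\ge\exp\Big(-\frac{H(\lfloor X+tV\rfloor)}{n\pi_k}\Big).$$
Let $k\to\infty$ and then $\eta\to0$. This proves (5).

**The real case.** For real $X,V$, apply (5) to $(X+i\Theta,2V)$, where $\Theta\sim\mathcal N(0,(1+P)I)$ is independent. For $2t=t_1+it_2$ with $|t_1|,|t_2|\le1$,
$$H(\lfloor X+i\Theta+2tV\rfloor)\le H(\lfloor X+t_1V\rfloor)+H(\lfloor\Theta+t_2V\rfloor).$$
The last term is at most $H(\lfloor\Theta\rfloor)+O(n)$, by the Gaussian maximum entropy bound. Also $H(\lfloor X+i\Theta\rfloor)=H(\lfloor X\rfloor)+H(\lfloor\Theta\rfloor)$. So (5) holds over $\mathbb R$.

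**Conclusion.** Put $X=B$, $V=A-2B$ and $t=1/(g+2)$. For $|g|\le1$ we have $|t|\le1$, $|dg/dt|\le9$ and $X+tV=t(A+gB)$. Multiplication by $t$ increases the rounded entropy by at most $O(n)$. This proves the theorem for constant $U$.

In general, apply this case conditionally on $U$, with conditional gap $\Gamma_U$ and conditional power $P_U$. The functional $f\mapsto\log\int e^f$ is convex and $\log\log(2+\cdot)$ is concave. Hence
$$\log\int e^{\Gamma}\le\mathbb E\log\int e^{\Gamma_U}\le\mathbb E\log\big(C\log(2+P_U)\big)\le\log\big(C\log(2+P)\big).\qquad∎$$

## 4. The collapse theorems

From now on, implied constants may depend on the channel model, but not on $P$ or $n$. Put $\bar Y_k(s)=\lfloor h_k(s)\cdot x(s)\rfloor$. Entropies of messages and outputs are conditioned on all channel states.

For a reliable code, large $n$, and any set $S$ of slots,
$$H(W_k\mid\bar Y_k)=O(n),\qquad H(\bar Y_k(S))\le|S|L+O(n). \tag{6}$$
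The first bound follows from Fano's inequality and $I(W_k;Y_k\mid\bar Y_k)\le h(Y_k-\bar Y_k)-h(Z_k)=O(n)$, where $h(\cdot)$ is differential entropy. The second follows from the Gaussian maximum entropy bound in each slot, the inequality $\log(1+ab)\le\log(1+a)+\log(1+b)$, and the power constraint.

Independence of the messages and (6) give
$$nR_k\le H(\bar Y_k\mid W_{>k})-H(\bar Y_k\mid W_{\ge k})+O(n). \tag{7}$$

### Proof of Theorem 2

Let $\Gamma$ be as in Theorem 1, with $A=x_1$, $B=x_2$ and $U=W_2$. By (6) and (7), $R_1+R_2\le L+\mathbb E\,\Gamma(g)+O(1)$. Jensen's inequality and Theorem 1 give
$$\mathbb E\,\Gamma(g)\le\log\big(C\log(2+P)/|\mathcal S|\big).$$

For the lower bound we use a Besicovitch set, in a form due to Keich [16]. We may assume that $P$ is large. Let $k=\lfloor\log_2\sqrt P\rfloor-2$, let $\epsilon_1,\dots,\epsilon_k$ be independent fair bits, and define the scalars
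$$B=\sum_i\epsilon_i2^i,\qquad A=-\sum_i\epsilon_i2^i\,(2i/k-1).$$
Given $g\in[0,1]$, put $j=\lfloor k(1+g)/2\rfloor$. The terms of $A+gB$ with $i\le j$ have a sum between $0$ and
$$\tfrac2k\sum_{i\le j}2^i(j+1-i)\le8\cdot2^j/k.$$
Hence $\lfloor A+gB\rfloor$ takes at most $2^{k-j}(8\cdot2^j/k+2)=O(2^k/k)$ values.

Draw user 1's codebook i.i.d. from the law of $(A,B)$, and user 2's independently from $V\sim\mathcal N(0,P/2)$. Send $x=(A+V,B)$. User 1 achieves $I(B;B+Z_1)=k\log2-O(1)$. For every $g$, user 2 can treat the interference as noise and achieve
$$I(V;Y_2)\ge\tfrac12\log P-H(\lfloor A+gB\rfloor)-O(1)\ge\log k-O(1).$$
The two rates add up to the stated bound. ∎

### Replacing a channel by an unknown one

**Lemma 3.** Let $c_1,\dots,c_r$ be disjoint sets of slots in $\{1,\dots,n\}$, and let $\mathbb E|x|^2\le nP$. Let $h_1^0,\dots,h_r^0$ be functions of $U$ with uniformly bounded second moments. Let $h_1,\dots,h_r$ be admissible, and independent of each other and of $(x,U)$. Then
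$$H\big((\lfloor h_i^0\cdot x(s)\rfloor)_{i,\,s\in c_i}\mid U\big)\le H\big((\lfloor h_i\cdot x(s)\rfloor)_{i,\,s\in c_i}\mid U,h_1,\dots,h_r\big)+n\log\log P+O(n).$$

*Proof.* Apply Theorem 1 to $(A,2^jB)$ for $j\ge0$, and sum with weights $8^{-j}$. This gives
$$\int_{\mathbb F}e^{\Gamma(g)}(1+|g|)^{-3}dg\le C\log(2+P).$$
By Gibbs' inequality, every random $g$ with a density satisfies
$$\mathbb E\,\Gamma(g)\le\log\log(2+P)+3\,\mathbb E\log(1+|g|)-h(g)+O(1). \tag{8}$$

Replace the states one at a time. By the chain rule, at each step we may absorb the other states and outputs into $U$. Consider one set $c$, with old state $h^0$ and new state $\tilde h$.

Given $U$, choose orthonormal coordinates in which $h^0$ is a multiple of the first basis vector. Write $\tilde h=(g,h')$ and $x(s)=(x_1(s),x'(s))$. Apply (8) conditionally on $(U,h')$, with $B=(x_1(s))_{s\in c}$ and $A=(h'\cdot x'(s))_{s\in c}$. Admissibility gives
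$$h(g\mid h',U)=h(\tilde h)-h(h'\mid U)\ge-O(1).$$
Rescaling $B$ by $|h^0|$ costs $O(|c|\,\mathbb E\log(2+|h^0|))=O(|c|)$.

So this replacement costs at most $|c|\log\log(2+\mathbb E|x(c)|^2/|c|)+O(|c|)$. Sum over $c$ and use concavity. ∎

### Proof of Theorem 3

On each block of user $k+1$, the channel of user $k$ is constant. Lemma 3 therefore gives
$$H(\bar Y_k\mid W_{>k})\le H(\bar Y_{k+1}\mid W_{\ge k+1})+n\log\log P+O(n).$$
Sum (7) over $k$. The entropies telescope, leaving at most $H(\bar Y_K)\le nL+O(n)$. ∎

### Proof of Theorem 4

Take a Gevrey cutoff $0\le\hat\psi\le1$ that is supported in $O$, equals $1$ on the spectrum of $h_1$, and has Fourier coefficients $|\psi(r)|\le Ce^{-\sqrt{|r|}}$. Then $\psi*h_1=h_1$. We may write $h_2=e+\psi*\xi$, where $\xi$ is white Gaussian noise of small fixed variance and $e$ is an independent Gaussian process.

Put $\gamma=1/\log P$. Apply Theorem 1 with $A=h_2\cdot x$ and $B=h_1\cdot x$, conditioning on $W_2$ and the channels. It yields a fixed $g$ with $|g|\le\gamma^6$ and
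$$H(\bar Y_1\mid W_2)\le H(\lfloor(h_2+gh_1)\cdot x\rfloor\mid W_2)+O(n\log\log P). \tag{9}$$

Now $h_2+gh_1=e+\psi*(\xi+gh_1)$. Given $h_1$, couple each $\xi(s)+gh_1(s)$ maximally with a copy $\xi'(s)$ of $\xi(s)$, independently over $s$. Then $h'=e+\psi*\xi'$ is a copy of $h_2$, independent of the messages.

The difference $d=\xi+gh_1-\xi'$ has bounded second moments, and $\Pr(d(s)\ne0)=O(\gamma^6)$. By Cauchy–Schwarz, $\mathbb E|d(s)|^\gamma=O(\gamma^3)$. Using $\log(1+u)\le u^\gamma/\gamma$ and $\sum_r|\psi(r)|^\gamma=O(\gamma^{-2})$, we obtain
$$\mathbb E\log\big(1+\sqrt P\,|(\psi*d)(s)|\big)\le\gamma^{-1}P^{\gamma/2}\,O(\gamma^{-2})\,O(\gamma^3)=O(1).$$

Every complex random variable $v$ satisfies $H(\lfloor v\rfloor)\le3\,\mathbb E\log(1+|v|)+O(1)$. With the power constraint, this shows that $\lfloor(\psi*d)\cdot x\rfloor$ has entropy $O(n)$. We may therefore replace $h_2+gh_1$ by $h'$ in (9). Thus $H(\bar Y_1\mid W_2)\le H(\bar Y_2\mid W_2)+O(n\log\log P)$, and (6) and (7) finish the proof. ∎

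## 5. Arbitrary coherence patterns

### Achievability in Theorem 5

Repeat an integer schedule over a long window, discarding the $O(1)$ moves that cross its ends. At each receiver, assign distinct slots to all uses of cells.

Give each move a beam vector $v$ indexed by the slots of the window. For an alignment or zero-forcing move, require $v$ to be supported in the block $b$. With data symbols $u,u_1,\dots,u_j$, transmit the sum of the following signals.

* For a plain move, send $v(s)(u,0,\dots,0)$.
* For an alignment move, send $v(s)(u_1,\dots,u_j,0,\dots,0)$, as in [1].
* For a zero-forcing move, send $v(s)u\,p_b$, where $p_b$ is a unit vector annihilated by the known state of $b$.

At the unintended receiver, these occupy one column, the single column $v$, and no column, respectively.

At each receiver, form the matrix of all desired and interfering columns, restricted to the assigned slots. Suppose each $v$ is the indicator of the slots assigned to its move at that receiver. Then the matrix is block diagonal. Its blocks are almost surely invertible, because distinct cells of $b$ have independent states at the intended receiver.

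The determinant is therefore almost surely a nonzero polynomial in the beams. By Fubini's theorem, one fixed choice of beams works almost surely at both receivers. Invert the matrices and code across windows separated by fixed gaps. By Fatou's lemma, each symbol carries $(1-o(1))L$. This proves the lower bound.

A basic optimal schedule has at most $2N/\bar T$ nonzero weights. Rounding them down loses at most $M$ symbols each, which bounds $D-D_{\mathbb Z}$. Finally, take $q_0$ to be a common denominator of the vertices of the polytope of schedules.

### Converse in Theorem 5

Linear programming duality gives periodic prices $\alpha,\beta\ge0$ on the cells, at receivers 1 and 2 respectively, with two properties:

* each move for user $k$ costs at least $\mu_k$ per delivered symbol;
* the average of $\alpha+\beta$ over slots is $D(\mu)$.

Restrict all blocks and cells to the $n$ slots of the code. For a set $S$ of slots, put
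$$c_k^i(S)=H\big(\bar Y_k(S)\mid\bar Y_k(S^c),W_{3-i}\big).$$

**Step 1.** We claim that
$$c_k^1(S)+c_k^2(S)\le|S|L+O(n). \tag{10}$$
By symmetry take $k=1$. By (6),
$$H(\bar Y_1(S)\mid\bar Y_1(S^c))\ge c_1^2(S)+H(W_1\mid\bar Y_1(S^c))-O(n).$$
The messages and states determine $\bar Y_1$, so
$$H(W_1\mid\bar Y_1(S^c))\ge H(W_1\mid\bar Y_1(S^c),W_2)\ge c_1^1(S).$$
This proves (10).

**Step 2.** We claim that, for $i=1,2$,
$$\int_0^\infty\big[c_1^i(\{\alpha>t\})+c_2^i(\{\beta>t\})\big]dt\ge\mu_iH(\bar Y_i\mid W_{3-i})-O(n\log\log P). \tag{11}$$
By (10), the two left sides add up to at most $nD(\mu)L+O(n)$ for large $n$. By (6), $H(\bar Y_i\mid W_{3-i})\ge nR_i-O(n)$. So (11) implies the theorem.

Take $i=1$. Condition every entropy on $W_2$ and drop the superscript. Write $\mu=\mu_1$, $H_k=H(\bar Y_k)$ and $a=\min\alpha$. If $a\ge\mu$, then (11) is immediate. Otherwise put $\lambda=\mu-a$. The plain moves show that $\beta\ge\lambda$ everywhere. The zero-forcing moves show that every cell with $\alpha<\mu$ lies in an unknown block of user 2.

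For each block $b$ of user 2 that contains such cells, list their prices as $\alpha_{b,1}\le\dots\le\alpha_{b,r_b}<\mu$. Let $\beta_b$ be the minimum of $\beta$ on $b$. The alignment moves give
$$\sum_{l=2}^j(\mu-\alpha_{b,l})\le\alpha_{b,1}+\beta_b-\mu,\qquad2\le j\le\min(r_b,M). \tag{12}$$

We introduce virtual receivers, in the spirit of [3]. Put $Y_{b,1}=\bar Y_2(b)$. For $2\le l\le r_b$, let $Y_{b,l}$ be the rounded output on $b$ under an independent copy of the state of $b$. Call these outputs *extra looks*, and condition on their states as well.

Order all extra looks by increasing $\alpha_{b,l}$, keeping increasing $l$ within each block. Define
$$m_{b,l}=H(Y_{b,l}\mid\bar Y_2,\text{ earlier extra looks}).$$
Put $m_b=m_{b,2}$, or $m_b=0$ if $r_b=1$. We need three facts.

* **(a)** $m_{b,2}\ge m_{b,3}\ge\cdots$.
* **(b)** $m_b\le H\big(\bar Y_2(b)\mid\bar Y_2(b^c),\text{ any extra looks preceding }Y_{b,2}\big)$.
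* **(c)** $m_{b,l}=O(1)$ for $l>M$.

For (a) and (b), drop conditioning and exchange two copies of the state of $b$. This preserves the joint law, because $b$ is unknown to the transmitter. For (c), the $l$-th state is a linear combination of the first $M$. Its coefficients have finite logarithmic moments, by Cramer's rule and admissibility. The first $M$ looks thus determine $Y_{b,l}$ up to rounding errors of bounded entropy.

At receiver 2, we have $c_2(\{\beta>t\})=H_2$ for $t<\lambda$. For $t\ge\lambda$, the chain rule and (b) give $c_2(\{\beta>t\})\ge\sum_{\beta_b>t}m_b$. Hence
$$\int_0^\infty c_2(\{\beta>t\})\,dt\ge\lambda H_2+\sum_bm_b(\beta_b-\lambda). \tag{13}$$

At receiver 1, fix $t\in[a,\mu)$. On each cell with $\alpha\le t$, use Lemma 3 to replace user 1's state by a fresh copy of the state of the enclosing block $b$. The resulting outputs are distributed as parts of the looks $Y_{b,l}$. Therefore
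$$H\big(\bar Y_1(\{\alpha\le t\})\big)\le H\big(Y_{b,l}:\alpha_{b,l}\le t\big)+O(n\log\log P).$$

The extra looks appearing here form an initial segment of our order. Their joint entropy with all of $\bar Y_2$ is $H_2+\sum_{l\ge2,\ \alpha_{b,l}\le t}m_{b,l}$. By (b), removing $\bar Y_2(b)$ for each block with $\alpha_{b,1}>t$ lowers this by at least $m_b$. Thus
$$c_1(\{\alpha>t\})\ge H_1-H_2-\sum_{l\ge2,\ \alpha_{b,l}\le t}m_{b,l}+\sum_{\alpha_{b,1}>t}m_b-O(n\log\log P).$$

For $t<a$ we have $c_1(\{\alpha>t\})=H_1$. Integrate over $[0,\mu)$ and add (13). The terms in $H_2$ cancel, so the left side of (11) is at least
$$\mu H_1+\sum_b\Big[m_b(\alpha_{b,1}+\beta_b-\mu)-\sum_{l\ge2}m_{b,l}(\mu-\alpha_{b,l})\Big]-O(n\log\log P).$$
By (c), the terms with $l>M$ contribute $O(n)$. Once they are removed, each bracket is nonnegative by (a), (12) and summation by parts. This proves (11), and with it Theorem 5. ∎

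### Proof of Corollary 6

**Part 1.** If every two patterns are comparable, they form a chain and Theorem 3 applies. Otherwise there are two users who each have an alignment move with $j=2$. Enlarge the period so that these two moves use disjoint cells. They deliver four symbols and use three slots at each receiver. Fill the remaining slots with $N-3$ plain moves. This gives $1+1/N$ DoF.

**Part 2.** Each block of user 1 has at most two cells. Take $\alpha=1$ everywhere. Take $\beta=1$ on one smallest cell of each two-cell block of user 1, and $\beta=0$ elsewhere. These prices are feasible for $\mu=(1,1)$, so the sum DoF are at most $1+\Delta/T_2$.

For achievability, suppose a boundary of user 2 splits a block of user 1, with smaller part of size $a$. Form $a$ triples of slots from three groups:

* the $a$ slots just before the boundary;
* the $a$ slots just after the boundary;
* the $a$ slots just after the split block.

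Within a block of user 2, these triples use only slots among the first $T_1$ and the last $T_1/2$. They are therefore disjoint, since $T_2\ge\frac32T_1$. Each triple is the three-slot supersymbol of [1] and carries four symbols. Every other slot carries one. This achieves $1+\Delta/T_2$. ∎
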